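# Contractible complexes for the Knörr–Robinson sums of a block

Claude

*Autonomous unpublished manuscript*

**Abstract:** Knörr and Robinson have expressed Alperin's weight conjecture as the vanishing of certain alternating sums over chains of $p$-subgroups. Boltje showed that, granting the weight conjecture, some of these sums are Euler characteristics of contractible complexes. He conjectured the same for the remaining ones, and for the sums in Dade's ordinary conjecture. We show that the weight conjecture, whose proof has recently been announced, yields these complexes for all the standard families of chains, both for ordinary and for Brauer characters. It even yields them for any $G$-complex with the fixed point properties of the Brown complex. For Dade's sums we obtain partial results.

## 1. Introduction

**1.1.** Let $p$ be a prime, $G$ a finite group and $B$ a $p$-block of $G$ of positive defect. For a subgroup $H$ of $G$, denote by $\mathrm{Irr}(H,B)$ and $\mathrm{IBr}(H,B)$ the sets of irreducible ordinary and Brauer characters in the blocks of $H$ which induce $B$ (cf. 5.1). Let $k(H,B)$ and $l(H,B)$ be their cardinalities. Let $k_d(H,B)$ be the number of $\chi\in\mathrm{Irr}(H,B)$ of *defect* $d$, namely such that $|H|_p=p^d\chi(1)_p$.

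**1.2.** A *chain* is a possibly empty sequence $\sigma=(Q_1<\dots<Q_n)$ of nontrivial $p$-subgroups of $G$. We set $|\sigma|=n$ and denote by $G_\sigma$ its stabilizer. Five families of chains are in common use:

- the family $\mathcal P$ of all chains;
- the family $\mathcal N$, where every $Q_i$ is normal in $Q_n$;
- the family $\mathcal E$, where every $Q_i$ is elementary abelian;
- the family $\mathcal U$, where $Q_i=O_p(N_G(Q_i))$ for every $i$;
- the family $\mathcal R$ of *radical chains*, where $Q_i=O_p\big(N_G(Q_1)\cap\dots\cap N_G(Q_i)\big)$ for every $i$.

The first four are simplicial complexes, but $\mathcal R$ in general is not. For such a family $X$ and a function $f$ on the conjugacy classes of subgroups of $G$, set
$$c_n(X,f)=\sum_{\sigma\in X/G,\ |\sigma|=n}f(G_\sigma). \tag{1.2.1}$$
The sum $\sum_n(-1)^nc_n(X,f)$ does not depend on the family [8], [4]. By [8], Alperin's weight conjecture [1] is equivalent to its vanishing, for all $G$ and $B$, when $f=k(-,B)$, or equally when $f=l(-,B)$. Dade's ordinary conjecture [4] asserts its vanishing when $f=k_d(-,B)$ and $O_p(G)=1$.

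**1.3.** In [2], Boltje asks for a contractible complex of free abelian groups whose term of degree $n$ has rank $c_n(X,f)$. This is more than the vanishing of the alternating sum. Indeed, it amounts to the inequalities
$$c_n(X,f)-c_{n-1}(X,f)+\dots+(-1)^nc_0(X,f)\ \ge\ 0 \tag{1.3.1}$$
for all $n\ge0$. He proves that the existence of these complexes is equivalent to the weight conjecture for some of the formulations above. He conjectures that they exist for the other ones, and for Dade's conjecture. Blocks with abelian defect groups are considered in [3], and a corresponding refinement of Dade's projective conjecture for $p$-solvable groups in [5].

**1.4.** Our purpose is to settle the part of Boltje's conjecture which concerns Alperin's conjecture. Consider the following hypothesis, spelled out in 5.2.

> **(W)** The weight conjecture holds for all the blocks of all the subgroups of $G$.

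We prove that (W) implies 1.3.1 for the five families, both for $f=k(-,B)$ and for $f=l(-,B)$ (Theorem 5.5). According to the recent preprint [11, Theorem 1.1], (W) holds for every finite group. This is our only use of [11], and we keep (W) explicit in the statements.

**1.5.** Actually, we prove more. We may take for $X$ any *$p$-local $G$-complex* (cf. 2.5), for instance the building when $G$ is of Lie type in characteristic $p$. For such an $X$, the differential only connects a simplex with its faces. As a consequence, the $G$-classes of pairs $(\sigma,\chi)$ with $\chi\in\mathrm{Irr}(G_\sigma,B)$ can be matched two by two, in such a way that matched simplices differ by exactly one vertex.

**1.6.** The differential cannot be the restriction of characters (cf. 5.7). Instead, we replace the characters of $G_\sigma$ by *labels*. Whether a label belongs to $G_\sigma$ depends only on the intersection of $G_\sigma$ with one fixed $p$-local subgroup. For each label, the simplices to which it belongs then form an isotropy stratum, and this stratum is acyclic.

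Isotropy strata are a standard tool of equivariant topology; compare Webb's split exact sequences [15] and Linckelmann's use of Bredon cohomology in [9]. The splitting of $k(G_\sigma,B)$ along the $p$-elements of $G_\sigma$ is used, for instance, in [12, §9]. The resulting count by weights of centralizers has a counterpart for fusion systems in [6].

**1.7.** We do not settle the part of Boltje's conjecture which concerns Dade's conjecture. We prove that it follows from the Alperin–McKay conjecture when $d$ is the defect of $B$, so that this case holds for $p=2$ (Theorem 6.2). For arbitrary $d$, we prove that Dade's equality implies 1.3.1 except possibly when $1\le n\le r-2$, where $r$ is the $p$-rank of a defect group of $B$ (Theorem 6.3).

**1.8.** Section 2 deals with the strata. In section 3 we associate a contractible complex with any family of labels, and section 4 extends the numerical conclusion to radical chains. In section 5 we exhibit the labels for $k(-,B)$ and $l(-,B)$. Section 6 is concerned with the characters of a given defect.

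## 2. The strata of a complex

**2.1.** Let $L$ be a finite group. By an *$L$-complex* we mean a finite simplicial complex $X$ with an action of $L$ such that the stabilizer $L_\sigma$ of any simplex $\sigma$ fixes all its vertices. The empty set counts as a simplex, and $|\sigma|$ is the number of vertices of $\sigma$.

Orienting one simplex in each orbit and transporting this choice, we get incidence numbers $[\sigma:\tau]$ which are invariant under $L$. Let $C(X)$ be the augmented integral chain complex of $X$, with $\sigma$ in degree $|\sigma|$. We say that $X$ is *acyclic* if $C(X)$ is exact.

**2.2.** Let $K$ be a subgroup of $L$. If $\tau$ is a face of $\sigma$, then $L_\tau$ contains $L_\sigma$. Hence the simplices $\sigma$ with $L_\sigma>K$ span a subcomplex of $C(X^K)$, and we denote the quotient by $C_X(L,K)$. It has as a basis the simplices with stabilizer exactly $K$, and its differential is
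$$\partial\sigma=\sum_{\tau}[\sigma:\tau]\,\tau , \tag{2.2.1}$$
where $\tau$ runs over the faces of $\sigma$ of codimension one such that $L_\tau=K$. The group $N_L(K)/K$ acts on this complex and permutes its basis freely.

**Lemma 2.3.** *Assume that $X^H$ is acyclic whenever $K\le H\le L$. Then $C_X(L,K)$ is exact. Moreover, if $K\le M\le N_L(K)$, the complex of coinvariants $C_X(L,K)_M$ is contractible.*

**Proof:** We argue by induction on $|L:K|$. Filter the kernel of $C(X^K)\to C_X(L,K)$ by the subcomplexes spanned by the simplices with $|L_\sigma|\ge m$. The successive quotients are direct sums of complexes $C_X(L,H)$ with $K<H\le L$, and these are exact by the induction hypothesis. Thus the kernel is exact. Since $C(X^K)$ is exact, so is $C_X(L,K)$.

Now $C_X(L,K)$ is a bounded exact complex of free $\mathbb Z[M/K]$-modules. Hence it admits a $\mathbb Z[M/K]$-linear contracting homotopy, and this homotopy passes to the coinvariants. ∎

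**2.4.** For $a,b\in\mathbb Z[t]$, write $a\succeq b$ if $a-b=(1+t)q$ for a polynomial $q$ with nonnegative coefficients. Clearly, 1.3.1 holds for all $n$ if and only if
$$c(X,f)=\sum_n c_n(X,f)\,t^n\ \succeq\ 0 . \tag{2.4.1}$$
This is also the condition for the existence of a contractible complex with these ranks: one takes $q_n$ copies of the identity map of $\mathbb Z$ in degrees $n+1$ and $n$.

For a bounded complex $C$ of finite-dimensional $\mathbb Q$-spaces, set $h(C)=\sum_n\dim H_n(C)\,t^n$. Recall that
$$\sum_n\dim C_n\,t^n\succeq h(C)\qquad\text{and}\qquad h(\mathrm{gr}\,C)\succeq h(C) \tag{2.4.2}$$
for any finite filtration of $C$ by subcomplexes. The second relation follows from the long exact homology sequences.

**2.5.** We say that a $G$-complex $X$ is *$p$-local* if it fulfills the following two conditions.

**2.5.1** *We have $O_p(G_\sigma)\ne1$ for any nonempty simplex $\sigma$.*

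**2.5.2** *The complex $X^H$ is acyclic for any subgroup $H$ of $G$ such that $O_p(H)\neq1$.*

The complex $\mathcal P$ is $p$-local. Indeed, the first term of a nonempty chain $\sigma$ is a normal subgroup of $G_\sigma$, and the inclusions
$$Q\le Q\cdot O_p(H)\ge O_p(H) \tag{2.5.3}$$
contract $\mathcal P^H$. By [14, Theorem 2], the complexes $\mathcal N$, $\mathcal E$ and $\mathcal U$ are $G$-homotopy equivalent to $\mathcal P$, and so is the building of a finite group of Lie type in characteristic $p$. A $G$-homotopy equivalence restricts to the fixed points, so all these complexes are $p$-local.

Note that if $O_p(G)\ne1$, then 2.5.3 with $O_p(G)$ in place of $O_p(H)$ shows that $\mathcal P^H$, and therefore $\mathcal N^H$, is acyclic for *every* subgroup $H$ of $G$.

## 3. The complex of a family of labels

**3.1.** A *family of labels* for $G$ is a finite $G$-set $\Lambda$ together with two $G$-equivariant maps $\omega\mapsto K_\omega$ and $\omega\mapsto L_\omega$ from $\Lambda$ to the set of subgroups of $G$. Denoting by $G_\omega$ the stabilizer of $\omega$, we require that
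$$K_\omega\le G_\omega\le L_\omega\qquad\text{and}\qquad K_\omega\cap O_p(L_\omega)\neq1 . \tag{3.1.1}$$
By equivariance, $G_\omega$ normalizes $K_\omega$. For any subgroup $H$ of $G$, the set
$$\Lambda(H)=\{\omega\in\Lambda\mid H\cap L_\omega=K_\omega\} \tag{3.1.2}$$
is stable under $H$, and we denote by $f_\Lambda(H)$ the number of its $H$-orbits.

**3.2.** Let $X$ be a $G$-complex. Denote by $C(X,\Lambda)$ the free abelian group on the $G$-orbits $[\sigma,\omega]$ of pairs such that $\omega\in\Lambda(G_\sigma)$, graded by $|\sigma|$. Its rank in degree $n$ is $c_n(X,f_\Lambda)$. We set
$$\partial[\sigma,\omega]=\sum_\tau[\sigma:\tau]\,[\tau,\omega], \tag{3.2.1}$$
where $\tau$ runs over the faces of $\sigma$ of codimension one such that $\omega\in\Lambda(G_\tau)$.

**Proposition 3.3.** *If $X$ is $p$-local, then $\partial$ is a differential and $C(X,\Lambda)$ is contractible.*

**Proof:** We have $\omega\in\Lambda(G_\sigma)$ if and only if the stabilizer of $\sigma$ in $L_\omega$ is $K_\omega$. Comparing 3.2.1 with 2.2.1, we see that $C(X,\Lambda)$ is the complex of $G$-coinvariants of $\bigoplus_{\omega\in\Lambda}C_X(L_\omega,K_\omega)$. In particular, $\partial$ is well defined, $\partial^2=0$, and
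$$C(X,\Lambda)\cong\bigoplus_{\omega\in\Lambda/G}C_X(L_\omega,K_\omega)_{G_\omega}. \tag{3.3.1}$$
If $K_\omega\le H\le L_\omega$, then $H\cap O_p(L_\omega)$ is a normal $p$-subgroup of $H$, and it is nontrivial by 3.1.1. Thus $X^H$ is acyclic by 2.5.2, and Lemma 2.3 applies to each term of 3.3.1. ∎

**Corollary 3.4.** *If $X$ is $p$-local, the set of orbits $[\sigma,\omega]$ can be partitioned into two-element subsets of the form $\{[\sigma,\omega],[\tau,\omega]\}$, where $\tau$ is a face of $\sigma$ of codimension one.*

**Proof:** Extend the scalars to $\mathbb Q$ and declare the basis orthonormal. Let $\partial^*$ be the adjoint of $\partial$. Since $\partial^2=0$, the vectors $\partial x$ and $\partial^*x$ are orthogonal for any $x$. So if $(\partial+\partial^*)x=0$, both of them vanish. Then $x$ belongs to $\ker\partial=\mathrm{im}\,\partial$ and is orthogonal to it, whence $x=0$.

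Consequently, $\partial+\partial^*$ maps the even part bijectively onto the odd part. A nonzero term in the expansion of its determinant gives a bijection between the even and the odd basis elements which only uses nonzero matrix entries. By 3.2.1, this is the required partition. ∎

## 4. Radical chains

**4.1.** Any radical chain $\sigma$ belongs to $\mathcal N$, since its last term is contained in $G_\sigma$. Dade [4] passes from $\mathcal N$ to $\mathcal R$ by cancelling terms in the alternating sum. In order to keep track of the inequalities, we use a filtration.

Let $K\le L$ be subgroups of $G$, and let $K\le M\le N_L(K)$. Denote by $\rho\in\mathbb Z[t]$ the polynomial whose coefficient of $t^n$ is the number of $M$-orbits of radical chains $\sigma$ with $|\sigma|=n$ and $G_\sigma\cap L=K$.

**Lemma 4.2.** *We have $\rho\succeq h\big(\mathbb Q\otimes C_{\mathcal N}(L,K)_M\big)$.*

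**Proof:** For $\sigma\in\mathcal N$, let the *head* of $\sigma$ be its shortest initial segment which is not radical, or $\sigma$ itself if $\sigma$ is radical. If the head is $(Q_1<\dots<Q_i)$, set
$$v(\sigma)=(|Q_1|,\dots,|Q_i|,\infty,\infty,\dots), \tag{4.2.1}$$
and order these sequences lexicographically.

Let $\tau$ be obtained from $\sigma$ by deleting its $j$-th term. If $j>i$, then $\tau$ has the same head as $\sigma$. If $j\le i$, then $(Q_1<\dots<Q_{j-1})$ is a radical initial segment of $\tau$. So $v(\tau)$ agrees with $v(\sigma)$ in the first $j-1$ places, and its $j$-th entry is $|Q_{j+1}|$ or $\infty$. Hence $v(\tau)>v(\sigma)$ in this case.

Thus $v$ defines an $M$-stable filtration of $C_{\mathcal N}(L,K)$ by subcomplexes. The associated graded complex is the direct sum, over the possible heads $\kappa$, of complexes $C_\kappa$ spanned by the chains with head $\kappa$. If $\kappa$ is radical, then $C_\kappa$ has zero differential. It is spanned by $\kappa$ when $G_\kappa\cap L=K$, and is zero otherwise.

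Assume that $\kappa=(Q_1<\dots<Q_i)$ is not radical. Since $\kappa$ belongs to $\mathcal N$, the group $Q_i$ is normal in $G_\kappa$. Since the proper initial segments of $\kappa$ are radical, we have $Q_i\ne O_p(G_\kappa)$. So the quotient $\bar H=G_\kappa/Q_i$ fulfills $O_p(\bar H)\ne1$.

The chains in $\mathcal N$ with head $\kappa$ are those obtained by appending to $\kappa$ the converse image of a simplex of $Y$, where $Y$ is the complex $\mathcal N$ for the group $\bar H$. If $K\not\le G_\kappa$, then $C_\kappa=0$. Otherwise, up to a shift and a sign,
$$C_\kappa\cong C_Y(L\cap G_\kappa,K). \tag{4.2.2}$$
By the last remark of 2.5, the fixed complex on $Y$ of any subgroup of $G_\kappa$ is acyclic. Hence $C_\kappa$ is exact by Lemma 2.3.

Finally, taking $M$-coinvariants is exact over $\mathbb Q$. So the induced filtration of $C=\mathbb Q\otimes C_{\mathcal N}(L,K)_M$ fulfills $h(\mathrm{gr}\,C)=\rho$, and the lemma follows from 2.4.2. ∎

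**Corollary 4.3.** *For any family of labels $\Lambda$, we have $c(\mathcal R,f_\Lambda)\succeq0$.*

**Proof:** The polynomial $c(\mathcal R,f_\Lambda)$ is the sum, over $\omega\in\Lambda/G$, of the polynomials $\rho$ associated with $K=K_\omega$, $L=L_\omega$ and $M=G_\omega$. By the proof of Proposition 3.3, the corresponding complexes $C_{\mathcal N}(L_\omega,K_\omega)_{G_\omega}$ are exact. Now apply Lemma 4.2. ∎

## 5. Labels for the characters of the stabilizers

**5.1.** Let $F$ be an algebraically closed field of characteristic $p$. For a block $\beta$ of a subgroup $H$ of $G$, denote by $\lambda_\beta\colon Z(FH)\to F$ its central character. Let $s^G_H\colon Z(FG)\to Z(FH)$ be the map which discards the coefficients outside $H$. We say that $\beta$ *induces* $B$ if $\lambda_\beta\circ s^G_H=\lambda_B$.

We use the following standard facts [10, Chapters 4 and 5].

**5.1.1** *If $K\le H\le G$ and a block $\delta$ of $K$ induces the block $\beta$ of $H$, then $\delta$ induces $B$ if and only if $\beta$ does.* This holds because $s^G_K=s^H_K\circ s^G_H$.

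**5.1.2** *If $Q$ is a $p$-subgroup of $H$ and $Q\cdot C_H(Q)\le K\le N_H(Q)$, then any block of $K$ induces a block of $H$.*

**5.1.3** *A defect group of $\beta$ contains $O_p(H)$. If $\beta$ induces $B$, it is contained in a defect group of $B$.*

**5.1.4** (Brauer) *The number of irreducible ordinary characters in $\beta$ is $\sum_u\sum_\delta l(\delta)$. Here $u$ runs over representatives of the classes of $p$-elements of $H$, $\delta$ runs over the blocks of $C_H(u)$ which induce $\beta$, and $l(\delta)=|\mathrm{IBr}(\delta)|$.*

**5.2.** A *weight* of a finite group $H$ is a pair $(R,\gamma)$, where $R$ is a possibly trivial $p$-subgroup of $H$ and $\gamma\in\mathrm{Irr}(N_H(R))$ is inflated from a character of defect zero of $N_H(R)/R$. Hypothesis (W) states that, for any block $\beta$ of any subgroup $H$ of $G$, the number $l(\beta)$ equals the number of $H$-classes of weights $(R,\gamma)$ such that the block of $\gamma$ induces $\beta$.

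**5.3.** Let $\Lambda^k$ be the $G$-set of quadruples $\omega=(u,R,K,\gamma)$ such that:

- $R$ is a nontrivial $p$-subgroup of $G$, and $u\in Z(R)$;
- $R\le K\le N_G(R)\cap C_G(u)$;
- $\gamma\in\mathrm{Irr}(K,B)$ is inflated from a character of defect zero of $K/R$.

We set
$$K_\omega=K\qquad\text{and}\qquad L_\omega=N_G(R)\cap C_G(u). \tag{5.3.1}$$
The group $K$ fixes $\omega$, the stabilizer of $\omega$ is contained in $L_\omega$, and $R\le K\cap O_p(L_\omega)$. So $\Lambda^k$ is a family of labels, and so is its subset $\Lambda^l$ defined by $u=1$. Note that the condition on the block of $\gamma$ only refers to $K$ and $G$, and not to any intermediate subgroup.

**Proposition 5.4.** *Assume* (W). *If $H=G$, or if $H$ is a subgroup of $G$ with $O_p(H)\neq1$, then*
$$k(H,B)=f_{\Lambda^k}(H)\qquad\text{and}\qquad l(H,B)=f_{\Lambda^l}(H). \tag{5.4.1}$$

**Proof:** Summing 5.1.4 over the blocks of $H$ which induce $B$, and using 5.1.1 and 5.1.2, we get
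$$k(H,B)=\sum_u l\big(C_H(u),B\big), \tag{5.4.2}$$
where $u$ runs over representatives of the classes of $p$-elements of $H$.

Fix $u$ and set $C=C_H(u)$. By (W), 5.1.1 and 5.1.2, the number $l(C,B)$ counts the $C$-classes of weights $(R,\gamma)$ of $C$ such that the block of $\gamma$ induces $B$. For such a weight, set
$$K=N_C(R)=H\cap N_G(R)\cap C_G(u). \tag{5.4.3}$$
Since $K/R$ has a character of defect zero, we have $O_p(K)=R$. The $p$-element $u$ is central in $K$, so it belongs to $Z(R)$.

Suppose that $R=1$. Then $u=1$, $K=H$ and $O_p(H)=1$. This forces $H=G$, so that $\gamma$ is a character of defect zero in $B$, which is impossible. Hence $R\neq1$, and $(u,R,K,\gamma)$ belongs to $\Lambda^k(H)$.

Conversely, let $(u,R,K,\gamma)\in\Lambda^k(H)$. Then 5.4.3 holds and $u\in R\le K\le H$, so $(R,\gamma)$ is a weight of $C_H(u)$ such that the block of $\gamma$ induces $B$. Thus 5.4.2 counts the $H$-orbits of $\Lambda^k(H)$, and its term for $u=1$ counts those of $\Lambda^l(H)$. ∎

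**Theorem 5.5.** *Assume* (W), *and let $X$ be a $p$-local $G$-complex. Then each of the groups*
$$\bigoplus_{\sigma\in X/G}\mathbb Z\,\mathrm{Irr}(G_\sigma,B)\qquad\text{and}\qquad\bigoplus_{\sigma\in X/G}\mathbb Z\,\mathrm{IBr}(G_\sigma,B), \tag{5.5.1}$$
*graded by $|\sigma|$, admits a differential of degree $-1$ which makes it contractible. The component of this differential from $\sigma$ to $\tau$ vanishes unless $\tau$ is conjugate to a face of $\sigma$.*

*Moreover, the $G$-classes of pairs $(\sigma,\chi)$ with $\chi\in\mathrm{Irr}(G_\sigma,B)$ can be matched two by two, in such a way that one of two matched simplices is conjugate to a face of codimension one of the other. The same holds for Brauer characters.*

*Finally, the groups 5.5.1 also admit contractible differentials for $X=\mathcal R$. In particular, 1.3.1 holds for the five families in 1.2, with $f=k(-,B)$ and with $f=l(-,B)$.*

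**Proof:** By 2.5.1, Proposition 5.4 applies to every stabilizer $G_\sigma$. For each representative $\sigma$, choose a bijection between $\mathrm{Irr}(G_\sigma,B)$ and $\Lambda^k(G_\sigma)/G_\sigma$. These bijections identify the first group in 5.5.1, together with its basis, with $C(X,\Lambda^k)$. Similarly, the second group is identified with $C(X,\Lambda^l)$. The first two statements now follow from Proposition 3.3 and Corollary 3.4.

Proposition 5.4 also applies to the stabilizers of radical chains. So the last statement follows from Corollary 4.3 and 2.4. ∎

**Corollary 5.6.** *Fix one of the five families $X$ and one of the two functions $k$ and $l$. The weight conjecture holds for all finite groups at the prime $p$ if and only if the corresponding contractible complexes exist for all finite groups and all their $p$-blocks of positive defect.*

**Proof:** One implication is Theorem 5.5. For the other one, a contractible complex has Euler characteristic zero, and we apply the theorem of Knörr and Robinson recalled in 1.2. ∎

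**5.7.** The differential 3.2.1 is canonical on the labels, but its transport to the characters depends on the bijections chosen above. The restriction of characters does not provide a substitute, as the following example shows.

Let $G=SL_3(5)$ and $p=5$, let $B$ be the principal block, and let $X$ be the building. Each proper parabolic subgroup has a single block, and this block induces $B$. The Brauer characters of the Borel subgroup span all the functions on the diagonal torus. The restriction of a Brauer character of a maximal parabolic subgroup is invariant under a simple reflection of the Weyl group $S_3$. Hence, for $x=\mathrm{diag}(1,2,3)$, the nonzero linear form
$$\varphi\longmapsto\sum_{w\in S_3}\mathrm{sgn}(w)\,\varphi(x^w) \tag{5.7.1}$$
vanishes on all these restrictions. So the complex defined by restricting Brauer characters is not exact, even rationally.

## 6. Characters of a given defect

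**6.1.** Let $d\ge1$. Denote by $k^0_d(H,B)$ the number of characters in $\mathrm{Irr}(H,B)$ which have defect $d$ and height zero in their block. We have
$$k_d^0(H,B)=k_d(H,B) \tag{6.1.1}$$
for every subgroup $H$ of $G$ in each of the following two cases.

- The integer $d$ is the defect of $B$. Indeed, by 5.1.3, the blocks inducing $B$ have defect at most $d$.
- The defect groups of $B$ are abelian. Indeed, by 5.1.3, so are those of the blocks inducing $B$, and in such a block every irreducible character has height zero [7].

Recall that the Alperin–McKay conjecture asserts that a block and its Brauer correspondent have the same number of characters of height zero. It is a theorem for $p=2$ [13].

**Theorem 6.2.** *Assume that the Alperin–McKay conjecture holds for the blocks of all the subgroups of $G$. Then all the conclusions of Theorem 5.5 hold for the sets of characters counted by $k^0_d(-,B)$. In particular, if $p=2$ and $d$ is the defect of $B$, then 1.3.1 holds for $f=k_d(-,B)$ and the five families, without further hypothesis.*

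**Proof:** Let $\Lambda$ be the set of triples $\omega=(R,K,\gamma)$ such that $R$ is a subgroup of $G$ of order $p^d$, $R\le K\le N_G(R)$, and $\gamma\in\mathrm{Irr}(K,B)$ has height zero in a block with defect group $R$. Setting $K_\omega=K$ and $L_\omega=N_G(R)$, we get a family of labels.

Let $H$ be a subgroup of $G$, and $R$ a subgroup of $H$ of order $p^d$. By Brauer's first main theorem, induction is a bijection from the blocks of $N_H(R)$ with defect group $R$ to the blocks of $H$ with defect group $R$. By 5.1.1, it preserves the property of inducing $B$. By hypothesis, it preserves the number of characters of height zero. Summing over the $H$-classes of such subgroups $R$, we obtain
$$k^0_d(H,B)=f_\Lambda(H). \tag{6.2.1}$$
We conclude as in the proof of Theorem 5.5. ∎

We know no such family of labels for the characters of arbitrary height. Nevertheless, the strata still give part of the inequalities.

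**Theorem 6.3.** *Let $r$ be the $p$-rank of a defect group of $B$, and set $f=k_d(-,B)$. Assume that $\sum_n(-1)^nc_n(\mathcal R,f)=0$. Then, for each of the five families, 1.3.1 holds for $n=0$ and for all $n\ge r-1$. In particular, if $r\le2$, Dade's equality for $B$ and $d$ implies the existence of the contractible complexes.*

**Proof:** For a subgroup $K$ of $G$ and one of the four simplicial families $X$, set
$$h_K=h\big(\mathbb Q\otimes C_X(G,K)_{N_G(K)}\big). \tag{6.3.1}$$
Up to a shift, $C_X(G,K)$ computes the homology of the pair $\big(X^K,\bigcup_{H>K}X^H\big)$ if $K\ne G$, and the reduced homology of $X^G$ if $K=G$. A $G$-homotopy equivalence preserves these groups together with the action of $N_G(K)$. So $h_K$ does not depend on $X$.

The $G$-orbits of chains whose stabilizer is conjugate to $K$ correspond to the $N_G(K)$-orbits of chains with stabilizer $K$. Hence, by 2.4.2 and Lemma 4.2, for each of the five families we have
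$$c(X,f)=\eta+(1+t)\,q_X,\qquad \eta=\sum_K f(K)\,h_K . \tag{6.3.2}$$
Here $K$ runs over representatives of the conjugacy classes of subgroups of $G$, and $q_X$ has nonnegative coefficients. Our hypothesis says that $\eta(-1)=0$.

Assume that $f(K)\neq0$, and let $(Q_1<\dots<Q_m)$ be a nonempty chain in $\mathcal E$ with stabilizer $K$. Then $Q_m$ is a normal subgroup of $K$. By 5.1.3, it is contained in a defect group of $B$, whence $m\le r$. Computing $h_K$ from $\mathcal E$, we see that $\eta=\sum_i\eta_it^i$ has degree at most $r$.

By 6.3.2 and the equality $\eta(-1)=0$, the left-hand member of 1.3.1 equals the coefficient of $t^n$ in $q_X$ plus
$$\sum_{i\le n}(-1)^{n-i}\eta_i=\sum_{i>n}(-1)^{i-n-1}\eta_i . \tag{6.3.3}$$
For $n\ge r-1$, the last sum reduces to $\eta_{n+1}$, which is nonnegative. For $n=0$, inequality 1.3.1 reads $k_d(G,B)\ge0$. ∎
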